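\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{{\bf t}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bL}{{\bf L}^2}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Mi}{M^{\rm int}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\wt}{\widetilde}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1:}\ }{\hfill$\Box$\par\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}
\title{Maxwell's Equations with Scalar Impedance:\\
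A Short Solution of the Inverse Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Kurylev, Lassas and Somersalo proved that time-domain
boundary measurements for Maxwell's equations with scalar wave impedance
determine the underlying 3-manifold, its travel time metric and the
impedance. This article gives a short proof of their theorem, valid for every
observation time greater than twice the largest distance to the boundary.
The data are shown to determine, for each interior point, the space of
magnetic fields that vanish there. The manifold, the metric and the impedance
are then obtained from these spaces by elementary computations with closed
2--forms. The description of the non-uniqueness for domains in $\R^3$ follows.

\section*{Introduction}

An anisotropic medium has scalar wave impedance when its permittivity and
permeability are proportional, $\mu=\alpha^2\epsilon$. In such a medium the
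speed of an electromagnetic wave does not depend on its polarization, and
travel times are the distances of a Riemannian metric $g$. If the fields are
written as differential forms, Maxwell's equations involve nothing but the
manifold $M$, the metric $g$ and the function $\alpha$. The inverse problem
asks for this triple, given the map $\cZ^T$ from the tangential electric
field to the tangential magnetic field on $\p M\times[0,T]$.

The article has two parts. The first collects the few facts about the direct
problem that are needed. The second solves the inverse problem on a manifold
and then returns to domains in $\R^3$.

For isotropic media, uniqueness at a fixed frequency goes back to \cite{OPS}.
In the time domain the principal tool is the boundary control method of
Belishev \cite{Be}, extended to manifolds in \cite{BK}; see also \cite{KKL}.
Its early applications to electrodynamics \cite{BG,BIPS} recover the wave
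speed in a collar of the boundary. The global theorem for $(M,g,\alpha)$ is
due to Kurylev, Lassas and Somersalo \cite{KLS1}, under the assumption
$T>8\,{\rm diam}(M)$. They extend the equations to a Dirac type system and
recover $(M,g)$ from its boundary distance functions. To find $\alpha$, they
construct waves that focus at a point, and calibrate them by means of the
singularities of a Green's function. Their later work \cite{KLS2,KLS3} also
uses focused waves; in \cite{KLS2} the observation time is reduced to twice
the filling time and measurements on a part of the boundary are allowed.
For $\alpha=1$, Belishev and Demchenko \cite{BD1} recover the metric, in the
layer reached by the waves, from distance functions in boundary normal
coordinates, and then glue along the cut locus. In \cite{BD2} they recover the
topology of this layer from a $C^*$-algebra.

The present proof rests on two observations. First, a magnetic field that
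vanishes at a point $x$ is a limit of sums of two fields: one stays away from
a domain of influence containing $x$, and the other lies in a boundary layer
that does not reach $x$. Both conditions can be recognized from the data.
So the data determine which fields vanish at $x$, whether or not $x$ lies on
the cut locus. Second, this information is rigid. A correspondence between
closed 2--forms that respects their zeros is a constant multiple of the
transport by a diffeomorphism. Thus $M$, $g$ and $\alpha$ come out of one
argument, with no Dirac system, Hodge decomposition, boundary distance
representation, gluing, focusing sequences or asymptotic expansions.

Several ingredients are borrowed. Computing inner products from boundary data
is the starting point of the boundary control method, and the energy identity
used here occurs in \cite{KLS2}. Lemma \ref{local} is a form of the
controllability by duality in \cite{KLS1}. The sets that isolate a point are
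essentially the caps of \cite{BD1}. The Taylor expansion in Theorem
\ref{points} is dual to the description of point-supported fields in
\cite{KLS1}, where closedness and scaling are also used to remove an unknown
scalar factor. The principle that a support preserving operator which
intertwines Laplacians comes from an isometry is known for functions
\cite{AE,AK}. Apart from textbook material, the only result quoted without
proof is the unique continuation theorem for wave equations (Theorem
\ref{ucp}), on which the earlier boundary control proofs depend as well.

The following results are proved.
\begin{enumerate}
\item If $T>2\max_x{\rm dist}(x,\p M)$, then $\cZ^T$ determines
$(M,g,\alpha)$ (Theorem \ref{main}). This contains the main theorem of
\cite{KLS1}. The time bound agrees with that of \cite{KLS2}; what is new is
the proof.
\item For such $T$, two media with scalar impedance in a domain of $\R^3$
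have the same data exactly when they differ by a change of variables that
fixes the boundary (Theorem \ref{euclid}).
\end{enumerate}

\section{Maxwell's equations on a manifold}

Let $(M,g)$ be a smooth, compact, connected, oriented Riemannian 3-manifold
with $\p M\ne\emptyset$, and let $\alpha>0$ be a smooth function on $M$. All
forms are real. A {\em test form} is a smooth form with compact support in
the interior $\Mi$. We write $\tau$ for the distance and set
\[
 \rad(M)=\max_{x\in M}\tau(x,\p M),\qquad
 M(\Gamma,s)=\{x\in M\mid\tau(x,\Gamma)<s\},
\]
where $\Gamma$ always denotes a nonempty open subset of $\p M$.

The inner product and the codifferential on $k$--forms are
\[
 (\omega,\eta)=\int_M\frac1\alpha\,\omega\wedge*\eta,\qquad
 \delta=(-1)^k*\alpha\,d\,\frac1\alpha*.
\]
The operator $\Delta=d\delta+\delta d$ is formally symmetric. In coordinates,
its second order part is $-g^{ij}\p_i\p_j$, acting on each component. Let
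$\bt$ be the pull-back to $\p M$ and $\bn B=\bt(\alpha^{-1}*B)$. For a 1--form
$F$ and a 2--form $B$, Stokes' formula gives
\begin{equation}\label{stokes}
 (dF,B)-(F,\delta B)=\langle\bt F,\bn B\rangle:=\int_{\p M}\bt F\wedge\bn B.
\end{equation}

A field is a pair $u=(E,B)$ consisting of a 1--form and a 2--form, denoted by
$\omega^1$ and $\omega^2$ in \cite{KLS1}. Maxwell's equations are
\begin{equation}\label{maxwell}
 u_t=\cA u,\qquad \cA(E,B)=(\delta B,-dE),
\end{equation}
together with $\delta E=0$ and $dB=0$. A field with the last two properties
is called {\em divergence free}. Every field $\cA u$ is divergence free, so
$\delta E$ and $dB$ are independent of time for any solution of
(\ref{maxwell}). On divergence free fields, $\cA^2=-\Delta$.

\subsection{The Maxwell operator}

Let $\bL$ be the space of square integrable fields. Let $H_0(d)$ be the
closure of the test 1--forms in the norm $\|E\|+\|dE\|$. It is stable under
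multiplication by Lipschitz functions, and it contains every smooth $E$ with
$\bt E=0$, as one sees by cutting off in a thin collar. The adjoint of $d$ on
$H_0(d)$ is $\delta$ on $H(\delta)=\{B\in L^2\mid\delta B\in L^2\}$. Hence
$\cA$, with the domain
\[
 \cD(A)=H_0(d)\times H(\delta),
\]
is a skew-adjoint operator $A$ in $\bL$ and generates a unitary group
$e^{tA}$. We put $\cD^\infty=\bigcap_k\cD(A^k)$. The reflection
$R(E,B)=(E,-B)$ satisfies $Re^{tA}=e^{-tA}R$. For $B\in H(\delta)$, formula
(\ref{stokes}) with smooth $F$ defines $\bn B$. The formula remains true when
an element of $H_0(d)$ is added to $F$.

\begin{lemma}\label{speed}
If $v\in\bL$ vanishes in $M(\Gamma,s)$, then $e^{tA}v$ vanishes in
$M(\Gamma,s-|t|)$.
\end{lemma}

\begin{pf}
Let $\chi(x,t)=\max(s-t-\tau(x,\Gamma),0)$, so that $|d\chi|\le-\chi_t$ almost
everywhere. For $v\in\cD(A)$ and $u=(E,B)=e^{tA}v$,
\[
 \frac d{dt}(\chi u,u)=(\chi_tu,u)+2(\chi E,\delta B)-2(\chi\,dE,B)
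 =(\chi_tu,u)+2(d\chi\wedge E,B)\le0.
\]
By density, $(\chi u,u)$ is non-increasing for every $v\in\bL$. This proves the
claim for $t\ge0$, and $R$ reverses time.
\end{pf}

\subsection{Boundary sources and the admittance map}

Let $\cF=C_0^\infty(\R,\Omega^1\p M)$ be the space of boundary sources, and
let $\cF(\Gamma,s)$ consist of those supported in $\Gamma\times\,]{-s},s[$.
A {\em lift} of $f\in\cF$ is a smooth field $\Theta=(F,G)$ on $M\times\R$,
compactly supported in time, with $\bt F=f$. The solution of Maxwell's
equations that has $\bt E=f$ and vanishes for large negative $t$ is
\[
 u^f(t)=(E^f,B^f)(t)=\Theta(t)+\int_{-\infty}^te^{(t-r)A}
 (\cA-\p_r)\Theta(r)\,dr.
\]
Here $u^f-\Theta\in C^\infty(\R,\cD(A))$. The solution does not depend on the
lift, because the difference of two solutions evolves by $e^{tA}$ and is
initially zero. Once the source has stopped, $u^f(t)=e^{tA}Wf$, where
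\begin{equation}\label{W}
 Wf=\int_\R e^{-rA}(\cA-\p_r)\Theta(r)\,dr.
\end{equation}

\begin{definition}
The admittance map is $\cZ^Tf=\bn B^f|_{\p M\times[0,T]}$, for sources $f$
supported in $t>0$.
\end{definition}

\begin{lemma}\label{Wlemma}
The field $Wf$ is divergence free. For $v\in\bL$ and any lift $\Theta$ of $f$,
\begin{gather}
 (Wf,v)=\int_\R\big((\cA-\p_t)\Theta(t),e^{tA}v\big)\,dt,\label{dual}\\
 e^{tA}Wf=W[f(\,\cdot+t)],\qquad RWf=-W[f(-\,\cdot\,)],\label{sym}\\
 \|Wf\|^2=-2\int_\R\langle f(t),\bn B^f(t)\rangle\,dt.\label{energy}
\end{gather}
In particular, $\cZ^T$ determines $\|Wf\|$ for $f\in\cF(\p M,T/2)$.
\end{lemma}

\begin{pf}
The divergences are conserved in time, so they vanish for $u^f$ and hence for
$Wf$. Formulae (\ref{dual}) and (\ref{sym}) follow from (\ref{W}); for
(\ref{sym}), take $\Theta=(F,0)$ and change the variable $r$. By
(\ref{stokes}),
\[
 \tfrac12\,\p_t\|u^f\|^2=(E^f,\delta B^f)-(dE^f,B^f)=-\langle f,\bn B^f\rangle,
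\]
and integration gives (\ref{energy}). For the last claim, translate time by
$T/2$.
\end{pf}

\section{The inverse problem}

This section proves the following theorem. Objects that belong to the second
manifold carry a tilde.

\begin{theorem}\label{main}
Let $(M,g,\alpha)$ and $(\wt M,\wt g,\wt\alpha)$ have the same oriented
boundary. Assume that $\cZ^T=\wt\cZ^T$ for some $T>2\,\rad(M)$. Then there is
a diffeomorphism $\Phi:M\to\wt M$ with
\[
 \Phi|_{\p M}={\rm id},\qquad g=\Phi^*\wt g,\qquad\alpha=\wt\alpha\circ\Phi.
\]
\end{theorem}

Since $\rad(M)\le{\rm diam}(M)$, this covers the range $T>8\,{\rm diam}(M)$ of
\cite{KLS1}. The proof also builds $(M,g,\alpha)$ from the data, and the
orientation of $\p M$ need not be given; see Remarks 1 and 2.

\subsection{Unique continuation and controllability}

The next theorem is the global form of Tataru's theorem \cite{Ta} for
systems, due to \cite{EINT,ET}. As stated, it is a special case of
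\cite[Theorem 2.3]{KOP}.

\begin{theorem}\label{ucp}
Let $P$ be a formally symmetric second order operator on a Hermitian vector
bundle over $M$, with smooth coefficients and principal symbol $|\xi|_g^2I$.
Let $w\in L^2(M\times\,]{-s},s[)$ be a solution of $w_{tt}+Pw=0$ that is smooth
on $(\Mi\cup\Gamma)\times\,]{-s},s[$. If $w$ and its normal derivative vanish
on $\Gamma\times\,]{-s},s[$, then $w(\,\cdot\,,0)=0$ in $M(\Gamma,s)$.
\end{theorem}

We apply it to $P=\Delta$, with the fibre metric weighted by $\alpha^{-1}$.
Define the closed subspaces
\[
 X(\Gamma,s)={\rm cl}_{\bL}\,W\cF(\Gamma,s),\qquad
 \cH={\rm cl}_{\bL}\,W\cF.
\]
By Lemma \ref{Wlemma}, $\cH$ consists of divergence free fields and is
invariant under $e^{tA}$ and $R$.

\begin{lemma}\label{local}
Let $v\in\bL$.
\begin{enumerate}
\item[i.] If $v=0$ in $M(\Gamma,s)$, then $v\perp X(\Gamma,s)$. Hence the
elements of $X(\Gamma,s)$ vanish almost everywhere outside $M(\Gamma,s)$.
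\item[ii.] If $v\perp X(\Gamma,s)$, then $e^{tA}v=v$ in $M(\Gamma,s-|t|)$.
Hence $Av=0$ in $M(\Gamma,s)$ if also $v\in\cD(A)$.
\item[iii.] If $v\in\cD(A)$ and ${\rm supp}\,v\subset M(\Gamma,s)$, then
$Av\in X(\Gamma,s)$.
\end{enumerate}
\end{lemma}

\begin{pf}
i. A source $f\in\cF(\Gamma,s)$ has a lift supported in the open double cone
$\{\tau(x,\Gamma)+|t|<s\}$. There $e^{tA}v=0$ by Lemma \ref{speed}, so
(\ref{dual}) gives $(Wf,v)=0$.

ii. Suppose first that $v\in\cD^\infty$. Attach an exterior collar to $\Mi$
along $\Gamma$, and extend $g$ and $\alpha$ smoothly to the resulting open
manifold $M'$. Let $u(t)$ be the extension of $e^{tA}v$ by zero. A test field
on $M'\times\,]{-s},s[$ restricts to a lift of a source in $\cF(\Gamma,s)$. By
(\ref{dual}), the assumption therefore says that $u_t=\cA u$ on
$M'\times\,]{-s},s[$ in the sense of distributions. Thus $w=u_t$ is divergence
free and $w_{tt}+\Delta w=0$. Each $\Delta^kw=(-\p_t^2)^kw$ is a smooth
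function of $t$ with values in $L^2$, so $w$ is smooth by interior elliptic
regularity. As $w=0$ outside $M$, its Cauchy data on $\Gamma$ vanish. Theorem
\ref{ucp} yields $Av=w(0)=0$ in $M(\Gamma,s)$.

By (\ref{sym}), $e^{tA}v\perp X(\Gamma,s-|t|)$. So the same argument gives
$\p_te^{tA}v=0$ in $M(\Gamma,s-|t|)$, and we integrate in $t$. For general
$v$, take mollifiers $\rho_\e$ supported in $]{-\e},\e[$. The fields
$\int\rho_\e(t)e^{tA}v\,dt$ belong to $\cD^\infty$, are orthogonal to
$X(\Gamma,s-\e)$ and converge to $v$, so the claim passes to the limit.

iii. Let $w\perp X(\Gamma,s)$. By ii, $(e^{-tA}v,w)=(v,e^{tA}w)$ is constant
for small $t$. Hence $(Av,w)=0$.
\end{pf}

We shall use twice that, by a partition of unity in time, every source is a
finite sum of translates of sources in $\cF(\p M,s)$.

\begin{lemma}\label{global}
We have $\cH^\perp\subset{\rm Ker}\,A$, and $X(\p M,s)=\cH$ for $s>\rad(M)$.
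\end{lemma}

\begin{pf}
Let $s>\rad(M)$ and $v\perp X(\p M,s)$. By Lemma \ref{local}.ii, $e^{tA}v=v$
on all of $M$ for small $t$, and hence for all $t$. Thus $v\in{\rm Ker}\,A$,
and $v$ is orthogonal to every $e^{tA}X(\p M,s)$. By (\ref{sym}), $v\perp\cH$.
\end{pf}

\begin{proposition}\label{unitary}
Under the assumptions of Theorem \ref{main}, there is a unitary operator
$U:\cH\to\wt\cH$ with
\[
 UW=\wt W,\qquad Ue^{tA}=e^{t\wt A}U,\qquad UR=\wt RU.
\]
In particular, $UX(\Gamma,s)=\wt X(\Gamma,s)$ for all $\Gamma$ and $s$.
\end{proposition}

\begin{pf}
By Lemmas \ref{Wlemma} and \ref{global}, the rule $Wf\mapsto\wt Wf$,
$f\in\cF(\p M,T/2)$, extends to an isometry $U$ of $\cH$ into $\wt\cH$. Fix $s$
with $\rad(M)<s<T/2$. For $|t|<T/2-s$, formula (\ref{sym}) gives
$Ue^{tA}=e^{t\wt A}U$ on $W\cF(\p M,s)$, which is dense in $\cH$. The group law
extends this to all $t$. Hence $UWf=\wt Wf$ for translates of sources in
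$\cF(\p M,s)$, and so for all $f\in\cF$. It follows that $U$ is onto and, by
(\ref{sym}), that $UR=\wt RU$.
\end{pf}

\subsection{Magnetic fields that vanish at a point}

In this subsection there is only one manifold. Let
\[
 \cE=\{E\mid(E,0)\in\cH\cap\cD^\infty\},\qquad\cV=\{dE\mid E\in\cE\}.
\]
For $E\in\cE$ and $B=dE$ we have $\delta E=0$ and
\begin{equation}\label{AV}
 A(E,0)=-(0,B),\qquad A^2(E,0)=-(\Delta E,0),\qquad A^2(0,B)=-(0,\Delta B).
\end{equation}
So $\Delta$ preserves $\cE$ and $\cV$, and their elements are smooth in $\Mi$
by elliptic regularity. We give $\cV$ the norm
\[
 \|B\|_\cV=\|B\|+\|\Delta B\|.
\]
The interior elliptic estimate and the embedding $H^2\subset C^0$ in dimension
three show that $B\mapsto B(x)$ is continuous in this norm for each $x\in\Mi$.

The orthogonal projection onto $\cH$ commutes with $e^{tA}$ and $R$. By Lemma
\ref{global}, it changes a field only by an element of ${\rm Ker}\,A$. Hence
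\begin{equation}\label{proj}
 \text{each $(E,0)\in\cD^\infty$ projects to a field $(E',0)$ with
 $E'\in\cE$ and $dE'=dE$.}
\end{equation}
In particular, $\cV$ contains $d\varphi$ for every test 1--form $\varphi$.

For $z\in\p M$ and $s>0$, let
\[
 S(z,s)=\{x\in M\mid\tau(x,z)=\tau(x,\p M)=s\}.
\]
A shortest path to the boundary is a geodesic normal to it. So $S(z,s)$ is
either empty or consists of the single point $\gamma_z(s)$, where $\gamma_z$
is the inward normal geodesic from $z$ with unit speed. Every interior point
lies in some $S(z,s)$. For all sufficiently small $s$, uniformly in $z$, the
set $S(z,s)$ is nonempty, and $(z,s)$ are boundary normal coordinates.

\begin{definition}\label{N}
The space $N(z,s)$ is the closed linear span in $\cV$ of the forms $B\in\cV$
of the following two types:
\begin{enumerate}
\item[(a)] $B=dE$, where $E\in\cE$ and $(E,0)\perp X(\Gamma,s')$ for some
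$\Gamma\ni z$ and $s'>s$;
\item[(b)] $(0,B)\in X(\p M,s')$ for some $0<s'<s$.
\end{enumerate}
\end{definition}

The definition refers only to objects that $U$ preserves. The following
description is the main step of the proof.

\begin{theorem}\label{points}
$N(z,s)=\{B\in\cV\mid B=0\text{ on }S(z,s)\}$.
\end{theorem}

\begin{pf}
Write $S=S(z,s)$. A form of type (a) vanishes near $S$ by Lemma
\ref{local}.ii, and a form of type (b) does so by Lemma \ref{local}.i. Since
evaluation at a point is continuous, all elements of $N(z,s)$ vanish on $S$.

Conversely, let $B=dE$, $E\in\cE$, vanish on $S$. We first find 1--forms $E_r$
such that
\begin{equation}\label{approx}
 E_r-E\text{ is a test form},\qquad E_r=0\text{ near }S,\qquad
 \lim_{r\to0}\|dE_r-B\|_\cV=0.
\end{equation}
If $S=\emptyset$, take $E_r=E$. If $S=\{x\}$, use coordinates $y$ centred at
$x$. As $dE(x)=0$, the matrix $\p_iE_j(0)$ is symmetric. So there is a test
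function $p$, quadratic near $x$, with $\eta=E-dp=O(|y|^2)$. Let
$\chi\in C_0^\infty(\R^3)$ equal 1 near the origin, and set
$\chi_r(y)=\chi(y/r)$ and $E_r=\eta-\chi_r\eta$. The derivatives of
$\chi_r\eta$ of order at most three are $O(r^{-1})$, and their supports have
volume $O(r^3)$. Therefore
\[
 \|dE_r-B\|_\cV=\|d(\chi_r\eta)\|_\cV\le C\|\chi_r\eta\|_{H^3}=O(r^{1/2}),
\]
which proves (\ref{approx}).

It remains to show that $dE_r\in N(z,s)$. Let $O$ be an open set containing
$S$ on which $E_r=0$. As $\e\to0$, the compact sets
\[
 \{y\in M\setminus O\mid\tau(y,z)\le s+2\e,\ \tau(y,\p M)\ge s-\e\}
\]
decrease to $S\setminus O=\emptyset$. So one of them, with $0<\e<s$, is empty.
For this $\e$, the compact set
\[
 Q=\p M\cup\{y\in M\setminus O\mid\tau(y,z)\le s+2\e\}
\]
lies in $M(\p M,s-\e)$. Choose $\psi\in C^\infty(M)$, equal to 1 near $Q$ and
supported in $M(\p M,s-\e)$, and split
\[
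 E_r=(1-\psi)E_r+\psi E_r.
\]
The first term is a test form that vanishes wherever $\tau(y,z)\le s+2\e$. In
particular it vanishes in $M(\Gamma,s+\e)$, where
$\Gamma=\{z'\in\p M\mid\tau(z',z)<\e\}$. By Lemma \ref{local}.i and
(\ref{proj}), its differential is of type (a). The second term differs from
$E$ by a test form, so $(\psi E_r,0)\in\cD^\infty$ and $d(\psi E_r)\in\cV$. It
is supported in $M(\p M,s-\e)$, so its differential is of type (b) by Lemma
\ref{local}.iii.
\end{pf}

\subsection{Reconstruction of the manifold}

From now on, the assumptions of Theorem \ref{main} hold. Since $U$ intertwines
the groups and the reflections, it maps $\cE\times\{0\}$ onto
$\wt\cE\times\{0\}$. By (\ref{AV}), the formula $U(0,B)=(0,VB)$ then defines a
linear bijection $V:\cV\to\wt\cV$ with
\begin{equation}\label{V}
 \|VB\|=\|B\|,\qquad V\Delta=\wt\Delta V,\qquad VN(z,s)=\wt N(z,s).
\end{equation}

\begin{proposition}\label{diffeo}
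There are a diffeomorphism $\Phi:M\to\wt M$, equal to the identity on $\p M$,
and linear isomorphisms $L(x):\wedge^2T_x^*M\to\wedge^2T^*_{\Phi(x)}\wt M$ such
that
\begin{equation}\label{L}
 (VB)(\Phi(x))=L(x)B(x),\qquad B\in\cV,\ x\in\Mi.
\end{equation}
\end{proposition}

\begin{pf}
For $x\in\Mi$, let $N_x=\{B\in\cV\mid B(x)=0\}$. Differentials of test forms
can take any value at $x$ and have arbitrarily small support. Hence
$\cV/N_x\cong\wedge^2T_x^*M$, and $N_x\ne N_y$ for $x\ne y$. By Theorem
\ref{points}, the spaces $N_x$ are exactly those $N(z,s)$ that differ from
$\cV$. The same is true on $\wt M$. So (\ref{V}) gives a bijection
$\Phi:\Mi\to\wt M^{\rm int}$ with
\[
 VN_x=\wt N_{\Phi(x)},\qquad\Phi(S(z,s))=\wt S(z,s).
\]
Passing to the quotients, we obtain $L(x)$ and (\ref{L}).

Fix $x_0\in\Mi$. Given a neighbourhood of $\Phi(x_0)$, take $\wt B\in\wt\cV$
supported in it and nonzero at $\Phi(x_0)$. The smooth form $V^{-1}\wt B$ is
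nonzero at $x_0$, hence at all nearby $x$. By (\ref{L}),
$\Phi(x)\in{\rm supp}\,\wt B$ for these $x$. Thus $\Phi$ is continuous.

Next, let $a,b$ be test functions on $\wt M$ such that $\wt B=da\wedge db$ is
nonzero at $\Phi(x_0)$. Both $\wt B=d(a\,db)$ and $a\wt B=d(\frac12a^2db)$
belong to $\wt\cV$, and (\ref{L}) gives
\[
 V^{-1}(a\wt B)=(a\circ\Phi)\,V^{-1}\wt B.
\]
The forms $V^{-1}(a\wt B)$ and $V^{-1}\wt B$ are smooth, and the second is
nonzero at $x_0$. So $a\circ\Phi$ is smooth near $x_0$. Since $a$ can agree
near $\Phi(x_0)$ with any coordinate function, $\Phi$ is smooth. The same
arguments apply to $\Phi^{-1}$.

Finally, $\Phi(\gamma_z(s))=\wt\gamma_z(s)$ for small $s$. That is, $\Phi$ is
the identity in boundary normal coordinates. Hence it extends to a
diffeomorphism of $M$ onto $\wt M$ that fixes $\p M$.
\end{pf}

\subsection{Reconstruction of the metric and the wave impedance}

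The map $\Phi$ preserves orientation, since it does so at the boundary. Pulling
back $\wt g$ and $\wt\alpha$ by $\Phi$ therefore leaves $\wt\cZ^T$ unchanged,
and we may assume that $\wt M=M$ and $\Phi={\rm id}$. Then $VB=LB$, and $L$
satisfies the hypothesis of the next lemma.

\begin{lemma}\label{closed}
Let $L(x)$, $x\in\Mi$, be linear maps of $\wedge^2T^*_xM$ into itself. If
$L\,d\varphi$ is smooth and closed for every test 1--form $\varphi$, then
$L=cI$ with a constant $c$.
\end{lemma}

\begin{pf}
Let $a,b$ be test functions and $\beta=L(da\wedge db)$. The forms
$da\wedge db$, $a\,da\wedge db$ and $b\,da\wedge db$ are differentials of test
forms. Hence $\beta$, $a\beta$ and $b\beta$ are closed, and
\[
 da\wedge\beta=db\wedge\beta=0.
\]
So $\beta$ is a multiple of $da\wedge db$ wherever the latter is nonzero. In
dimension three every element of $\wedge^2T_x^*M$ is decomposable, so every
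nonzero element is an eigenvector of $L(x)$. Thus $L(x)=c(x)I$. The function
$c$ is smooth because $\beta$ is, and $d\beta=0$ reads
$dc\wedge da\wedge db=0$. As $a$ and $b$ are arbitrary and $\Mi$ is connected,
$c$ is constant.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
We now know that $VB=cB$ with a constant $c\ne0$. By (\ref{V}),
$\Delta B=\wt\Delta B$ for all $B\in\cV$. Let $x\in\Mi$, and let $a,b$ be test
functions with $a(x)=0$. The form $B=a^2da\wedge db=d(\frac13a^3db)$ belongs
to $\cV$ and vanishes to second order at $x$. Only the second order part of
$\Delta$ contributes there, so
\begin{equation}\label{metric}
 \Delta(a^2da\wedge db)=-2\,|da|_g^2\,da\wedge db\quad\text{at }x.
\end{equation}
The same formula holds for $\wt\Delta$ and $\wt g$. Since $da(x)$ and $db(x)$
are arbitrary, $g=\wt g$.

The first identity in (\ref{V}) now becomes
\[
 \int_M\Big(\frac1\alpha-\frac{c^2}{\wt\alpha}\Big)|B|_g^2\,dV_g=0,
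 \qquad B\in\cV.
\]
Every nonempty open set contains the support of a nonzero $B\in\cV$, so the
bracket cannot have a strict sign on any such set. Hence $\wt\alpha=c^2\alpha$.

Multiplying $\alpha$ by the constant $c^2$ does not change $\delta$ or $u^f$,
and it divides $\bn$ by $c^2$. Thus $\cZ^T=\wt\cZ^T=c^{-2}\cZ^T$. But
$\cZ^T\ne0$ by (\ref{energy}), because $X(\p M,T/2)=\cH\ne\{0\}$. Therefore
$c^2=1$ and $\wt\alpha=\alpha$.
\end{pf}

\noindent{\bf Remark 1.} The proof reconstructs $(M,g,\alpha)$ from $\cZ^T$ in
four steps.
\begin{enumerate}
\item Complete $\cF(\p M,T/2)$, modulo null vectors, in the seminorm
(\ref{energy}). This gives a copy of $\cH$. As in Proposition \ref{unitary},
translation and reversal of time give $e^{tA}$, $R$ and $W$, and hence $\cV$,
$\Delta$ and the spaces $N(z,s)$.
\item Take for $\Mi$ the set of the subspaces $N=N(z,s)\ne\cV$, and let the
value of $B$ at the point $N$ be its class in $\cV/N$. By the proof of
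Proposition \ref{diffeo}, the sets $\{B\ne0\}$ form a base of the topology.
Ratios of locally proportional elements of $\cV$ are smooth functions, and
they include charts. The coordinates $(z,s)$ attach the boundary.
\item Identify the spaces $\cV/N$ with the fibres of $\wedge^2T^*M$ so that all
elements of $\cV$ become smooth closed forms. By Lemma \ref{closed}, this is
unique up to a constant factor.
\item Formula (\ref{metric}) gives $g$. The norm $\|B\|$ then gives $\alpha$ up
to a constant factor, and $\cZ^T$ fixes the factor.
\end{enumerate}

\noindent{\bf Remark 2.} The data determine the orientation of each component
$\Gamma$ of $\p M$. Indeed, $X(\Gamma,T/2)\ne\{0\}$ by Lemma \ref{local}.iii.
So the right side of (\ref{energy}) is nonnegative and not identically zero on
$\cF(\Gamma,T/2)$, and it changes sign with the orientation of $\Gamma$.

\subsection{Domains in $\R^3$}

Let $M$ be the closure of a bounded, connected, smooth domain in $\R^3$. Let
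$\epsilon$ and $\mu=\alpha^2\epsilon$ be smooth, symmetric, positive definite
matrix functions on $M$. The travel time metric is
$g^{ij}=\epsilon^{ij}/(\alpha^2\det\epsilon)$. Equivalently,
\begin{equation}\label{material}
 \epsilon^{ij}=\alpha^{-1}\sqrt{\det(g_{kl})}\;g^{ij},\qquad
 \mu^{ij}=\alpha\sqrt{\det(g_{kl})}\;g^{ij}.
\end{equation}
Use the Euclidean structure to regard $E,H$ as 1--forms and $D=\epsilon E$,
$B=\mu H$ as 2--forms. Then $D=\alpha^{-1}*E$ and $B=\alpha*H$, where $*$
refers to $g$. The equations ${\rm curl}\,E=-B_t$ and ${\rm curl}\,H=D_t$ become
(\ref{maxwell}), and $\cZ^T$ maps $\bt E$ to $\bt H$.

\begin{theorem}\label{euclid}
Let $(\epsilon,\mu)$ and $(\wt\epsilon,\wt\mu)$ be two such media in $M$, and
let $T>2\,\rad(M,g)$. Then $\cZ^T=\wt\cZ^T$ if and only if there is a
diffeomorphism $\Phi:M\to M$ with $\Phi|_{\p M}={\rm id}$ and
\begin{equation}\label{change}
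 \wt\epsilon\circ\Phi=\frac{D\Phi\;\epsilon\;(D\Phi)^{\sf T}}{\det D\Phi},\qquad
 \wt\mu\circ\Phi=\frac{D\Phi\;\mu\;(D\Phi)^{\sf T}}{\det D\Phi}.
\end{equation}
\end{theorem}

\begin{pf}
A diffeomorphism that fixes $\p M$ has $\det D\Phi>0$. By (\ref{material}), the
relations (\ref{change}) are then equivalent to $g=\Phi^*\wt g$ and
$\alpha=\wt\alpha\circ\Phi$. Theorem \ref{main} shows that they are necessary.
They are sufficient because $\Phi^*$ takes solutions to solutions and preserves
tangential traces.
\end{pf}

\subsection{Outlook}

Two known extensions of the theorem are not reproved here.

1. Measurements on an open part of $\p M$ suffice \cite{KLS2}. Definition
\ref{N} uses layers along the whole boundary, so the argument would need a
further step in that setting.

2. For $\alpha=1$ and arbitrary $T$, the data determine the layer
$M(\p M,T/2)$ \cite{BD1}. When this layer is smaller than $M$, the proof of
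Proposition \ref{unitary} no longer provides the whole group $e^{tA}$, and a
local substitute would be required.

\end{document}
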